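\documentclass[12pt]{amsart}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\tors}{_{\operatorname{tors}}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Mordell-Lang plus Bogomolov by counting conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Theorem}

Fix a number field $k$ and a semiabelian variety $A$ over $k$.
We identify varieties with their sets of $\kbar$-points,
and all topological terms refer to the Zariski topology.
Until Section~\ref{general}, suppose that $A$ is {\em almost split},
so that, after a finite extension of $k$, there is an isogeny
$\phi: A \rightarrow A_0 \times \G_m^n$ with $A_0$ an abelian variety.
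Choose a symmetric ample line bundle on $A_0$, which we may take to be
defined over $k$.
If $\phi(x)=(a,u_1,\ldots,u_n)$, define $h(x)$ to be
the N\'eron-Tate height of $a$ plus the naive heights of $u_1,\ldots,u_n$.
Given a finitely generated subgroup $\Gamma \subset A$ and $\epsilon \ge 0$, put
	$$B_\epsilon := \{\, z \in A \mid h(z) \le \epsilon \,\},
	\qquad \Gamma_\epsilon := \Gamma + B_\epsilon.$$
Thus $\Gamma_0=\Gamma+A\tors$.
Throughout, $X$ denotes a geometrically integral closed subvariety of $A$
defined over $k$.
We give a short proof of the main theorem of Poonen's paper~\cite{poonen1}.

\begin{theorem}[Poonen]
\label{main}
Suppose that $X \cap \Gamma_\epsilon$ is dense in $X$ for every $\epsilon>0$.
Then $X$ is a translate of a sub-semiabelian variety of $A$
by a point of $\Gamma_0$.
\end{theorem}

By induction on the dimension, it follows that for arbitrary $X$
and small enough $\epsilon>0$,
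finitely many such translates contained in $X$ cover $X \cap \Gamma_\epsilon$.

We deduce Theorem~\ref{main} from Northcott's finiteness theorem
and the two results after which it is named.
The first is the Mordell-Lang conjecture for finitely generated groups,
proved by Faltings~\cite{faltings} and Vojta~\cite{vojta}:
\begin{itemize}
\item[(M)]
If an irreducible closed subvariety $Y$ of a semiabelian variety over $\kbar$
meets a finitely generated subgroup in a dense subset of $Y$,
then $Y$ is a translate of a sub-semiabelian variety.
\end{itemize}
The second is the Bogomolov conjecture:
an irreducible closed subvariety in which the points of height
at most $\epsilon$ are dense for every $\epsilon>0$ is a {\em torsion coset},
that is, a translate of a sub-semiabelian variety by a torsion point.
This is due to Ullmo~\cite{ullmo} for curves in their Jacobians,
to Zhang~\cite{zhangtori},~\cite{zhangbogomolov}
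for tori and abelian varieties,
and to Chambert-Loir~\cite{chambertloir}
for almost split semiabelian varieties.
We apply it to the powers $A^m$,
with the sum of the heights of the coordinates.
Induction on the dimension puts it in the following form:
\begin{itemize}
\item[(B)]
For every $m \ge 1$ and every closed subset $W \subseteq A^m$,
there is an $\epsilon>0$ such that $W \cap (B_\epsilon)^m$
is covered by finitely many torsion cosets contained in $W$.
\end{itemize}
For almost split semiabelian varieties, both (M) and (B)
are special cases of Theorem~\ref{main}.

The earlier proofs need a further tool.
Poonen~\cite{poonen1} uses, besides (M) and (B),
the equidistribution theorem for small points,
and controls the support of a limit measure
by means of a flat projective family and a Hilbert scheme.
His extension to division groups~\cite{poonen2},~\cite{poonen3}
and Zhang's independent proof for abelian varieties~\cite{zhangdivision}
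also rest on equidistribution.
R\'emond~\cite{remond} treats all semiabelian varieties
without equidistribution, by proving a Vojta inequality.
That route gives stronger conclusions;
Ge~\cite{ge} follows it to obtain uniform bounds,
and Liu~\cite{liu} to obtain an analogue over function fields.

Here the further tool is replaced by a count.
From (B) we bound the number of points, modulo the stabilizer of $X$,
in any cluster of small diameter lying in a suitable open subset of $X$.
The Galois orbit of $\gamma+z \in \Gamma_\epsilon$ is such a cluster.
So, modulo the stabilizer, $z$ has bounded degree as well as bounded height,
and Northcott's theorem reduces everything to (M).

The argument closest to ours is that of~\cite{poonen2}.
It already applies (B) to tuples of differences of conjugates,
intersects the resulting subgroups with the coordinate axes,
and compares dimensions.
It obtains a family of proper subvarieties of a power of a subgroup,
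and then needs equidistribution because the member of the family varies.
Our observation is that for a high enough power,
the {\em union} of all the members is not dense, so that (B) suffices.

Section~\ref{general} shows that the same count handles
division groups and arbitrary semiabelian varieties.

\section{Proof}

We need two standard properties of $h$.
\begin{itemize}
\item[(H1)]
The function $h$ is $\Gal(\kbar/k)$-invariant,
and $0 \le h(x \pm y) \le 2h(x)+2h(y)$.
\item[(H2)]
If $\pi: A \rightarrow A'$ is a homomorphism of semiabelian varieties over $k$,
then for all $c$ and $N$, the set $\pi(B_c)$ contains only finitely many
points of degree at most $N$ over $k$.
\end{itemize}
Property (H1) holds for each summand of $h$.
For (H2), note that $h$ is a Weil height for an ample line bundle
on a compactification of $A$,
namely the normalization of $A_0 \times (\PP^1)^n$
in the function field of $A$.
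A morphism of quasi-projective varieties is given by polynomials
on each of finitely many open sets,
so it preserves boundedness of height.
Hence Northcott's theorem applies to $\pi(B_c)$.

{}From now on, $G:=\{\, a \in A \mid X+a=X \,\}$ is the stabilizer of $X$,
and $\pi: A \rightarrow A/G$ is the quotient map.
Both are defined over $k$.
For $F \subseteq A$, write $F-F$ for the set of differences of points of $F$.
Only the case $H=A$ of the following lemma will be used;
the other cases are there for the induction.

\begin{lemma}
For every algebraic subgroup $H$ of $A_\kbar$,
there exist a dense open subset $U \subseteq X$,
a real number $\delta>0$, and an integer $N$ such that
$\#\pi(F) \le N$ for every finite set $F \subseteq U$
with $F-F \subseteq H \cap B_\delta$.
\end{lemma}

\begin{proof}
We use induction on $\dim H$.
Such a set $F$ meets at most $(H:H^0)$ cosets of the identity component $H^0$,
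so we may assume that $H$ is connected.
If $H \subseteq G$, and in particular if $\dim H=0$, then $N=1$ works.
Otherwise the open set
	$$U_0 := \{\, x \in X \mid x+H \not\subseteq X \,\}
	= X \setminus \bigcap_{b \in H} (X-b)$$
is nonempty.
Put $m=\dim X+1$ and
	$$V := \{\, (x,b_1,\ldots,b_m) \in U_0 \times H^m \mid
	x+b_i \in X \text{ for all $i$} \,\}.$$
The fiber of $V$ above $x \in U_0$ is the $m$-th power of $H \cap (X-x)$,
a proper closed subset of $H$.
Therefore
	$$\dim V \le \dim X + m(\dim H-1) < \dim H^m,$$
and the closure $W$ of the image of $V$ in $H^m$ is not all of $H^m$.

By (B), there is a $\delta_0>0$ such that $W \cap (B_{\delta_0})^m$
is covered by cosets $t_j+C_j$, for $1 \le j \le s$,
of proper algebraic subgroups $C_j$ of $H^m$.
The $m$ factors generate $H^m$,
so $C_j$ meets one of them, say the $i(j)$-th,
in a proper algebraic subgroup $H_j$ of $H$.
Since $H$ is connected, $\dim H_j<\dim H$.
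Let $U_j$, $\delta_j$, $N_j$ be given by the inductive hypothesis for $H_j$,
and set
	$$U=\bigcap_{j=0}^s U_j, \qquad
	\delta=\min_{0 \le j \le s} \delta_j, \qquad
	N=\sum_{j=1}^s N_j.$$

Let $F \subseteq U$ be finite and nonempty,
with $F-F \subseteq H \cap B_\delta$.
After discarding points without changing $\pi(F)$,
we may assume that $\pi$ is injective on $F$.
Fix $x \in F$.
For every $(y_1,\ldots,y_m) \in F^m$,
the point $(y_1-x,\ldots,y_m-x)$ lies in $W \cap (B_\delta)^m$,
and hence in some $t_j+C_j$.
Now fix $j$ and all the $y_i$ with $i \ne i(j)$.
The values of $y_{i(j)}$ for which this point lies in $t_j+C_j$
form a subset of $U_j$ whose differences belong to $H_j \cap B_{\delta_j}$,
so there are at most $N_j$ of them.
Thus
	$$(\#F)^m \le \sum_{j=1}^s N_j \, (\#F)^{m-1},$$
which says that $\#F \le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Extend $k$ so that the points of $\Gamma$ are $k$-rational.
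Take $U$, $\delta$, $N$ from the lemma with $H=A$.
Intersecting $U$ with its finitely many conjugates,
we may assume that it is Galois-stable.

Suppose that $x=\gamma+z \in U$,
with $\gamma \in \Gamma$ and $z \in B_{\delta/4}$.
By (H1),
	$$\sigma x - \tau x = \sigma z - \tau z \in B_\delta
	\qquad \text{for all } \sigma,\tau \in \Gal(\kbar/k).$$
The lemma, applied to the Galois orbit of $x$,
shows that $\pi(x)$ has at most $N$ conjugates.
The same then holds for $\pi(z)=\pi(x)-\pi(\gamma)$.
By (H2), $\pi(z)$ belongs to a finite set $E$
that does not depend on $\gamma$ or $z$.

Hence the finitely generated group spanned by $\pi(\Gamma)$ and $E$
contains $\pi(U \cap \Gamma_{\delta/4})$, which is dense in $\pi(X)$.
Since $X=\pi^{-1}(\pi(X))$,
the irreducible set $\pi(X)$ is closed and has trivial stabilizer.
By (M) it is a translate of a subgroup, so it is a point.
Thus $X$ is a coset of $G$,
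and $G$, being irreducible, is a sub-semiabelian variety.

It remains to find a point of $\Gamma_0$ on $X$.
There are points $\gamma+z \in U$ as above with $h(z)$ arbitrarily small,
and for each of them $X-\gamma=z+G$ is one of the finitely many
fibers of $\pi$ above $E$.
So there is a single $\gamma \in \Gamma$ such that $X-\gamma$
meets $B_\epsilon$ for every $\epsilon>0$.
By (B), $X-\gamma$ contains a torsion point $t$, and $X=\gamma+t+G$.
\end{proof}

\begin{rem} (Independence of $\Gamma$.)
The lemma does not involve $\Gamma$.
So if $X$ is not a translate of a sub-semiabelian variety,
the proof shows that the single value $\epsilon=\delta/4$
makes $X \cap \Gamma_\epsilon$ non-dense for every $\Gamma$.
For abelian varieties, much more precise uniformity is proved in~\cite{ge}.
\end{rem}

\section{Generalization}
\label{general}

We now recover the statement conjectured at the end of~\cite{poonen1}.
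It was proved in~\cite{poonen2} for almost split $A$,
and by R\'emond~\cite{remond} in general.
K\"uhne's equidistribution theorem~\cite{kuhne}
later made the method of~\cite{poonen2} available in general too.

Let $A$ be any semiabelian variety over $k$.
After extending $k$, it is an extension of an abelian variety $A_0$
by $\G_m^n$, and is compactified by a $(\PP^1)^n$-bundle over $A_0$.
The sets $B_\epsilon$ are now defined by the canonical height $h=h_1+h_2$,
where $h_1$ is the pullback of the N\'eron-Tate height
of a symmetric ample line bundle on $A_0$,
and $h_2$ is the canonical height of the boundary divisor.
The function $h$ is a Galois-invariant Weil height for an ample line bundle
on the compactification.
Each of $f=\sqrt{h_1}$ and $f=h_2$ satisfies
	$$f(x+y) \le f(x)+f(y), \qquad f(qx)=|q|f(x) \quad (q \in \Z);$$
see~\cite[Corollaire~3.1]{remond}, or the summary in~\cite[\S2.1]{liu}.
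It follows that (H1) and (H2) hold,
that $h$ is invariant under translation by torsion points,
and that $h(qx) \le q^2 h(x)$.
Statement (B) holds in this generality,
by David and Philippon~\cite{davidphilippon} or by K\"uhne~\cite{kuhne}.
So the lemma holds, with the same proof.

Let $\Gamma'$ be the group of points of $A$
having a positive multiple in the finitely generated group $\Gamma$.
If $g_1,\ldots,g_r$ generate $\Gamma$, then the image of $\gamma \in \Gamma'$
in $A(\kbar) \otimes \Q$ has the form $\sum a_i g_i$ with $a_i \in \Q$.
Since $\sqrt{h_1}$ and $h_2$ induce seminorms on $A(\kbar) \otimes \Q$,
there is a constant $c>0$ such that $h(\gamma) \le c \max |a_i|$
whenever $\max |a_i| \le 1$.
Taking integer parts of the $a_i$ gives~(a) below,
and Dirichlet's theorem on simultaneous approximation gives~(b).
\begin{itemize}
\item[(a)]
We have $\Gamma' \subseteq \Gamma+B_c$.
\item[(b)]
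For every $\eta>0$ there is a $Q$ such that each $\gamma \in \Gamma'$
satisfies $q\gamma \in \Gamma+B_\eta$ for some integer $q$
with $1 \le q \le Q$.
\end{itemize}

\begin{theorem}[Poonen, Zhang, R\'emond]
\label{division}
Suppose that $X \cap (\Gamma'+B_\epsilon)$ is dense in $X$
for every $\epsilon>0$.
Then $X$ is a translate of a sub-semiabelian variety of $A$
by a point of $\Gamma'$.
\end{theorem}

\begin{proof}
Choose $k$, $U$, $\delta$, $N$ as in the proof of Theorem~\ref{main}.
Suppose that $x=\gamma+z \in U$,
with $\gamma \in \Gamma'$ and $z \in B_{\delta/4}$.
A positive multiple of $\gamma$ is $k$-rational,
so the conjugates of $\gamma$ differ by torsion points.
Hence the conjugates of $x$ still differ by points of $B_\delta$,
and $\pi(x)$ has at most $N$ conjugates.
By (a) and (H1), we can rewrite $x$ as $\gamma_0+z_0$
with $\gamma_0 \in \Gamma$ and $h(z_0) \le 2c+\delta/2$.
By (H2), $\pi(z_0)$ lies in a fixed finite set.
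As before, (M) now shows that $X$ is a coset of $G$
and that $G$ is a sub-semiabelian variety.

We must show that $X$ meets $\Gamma'$.
By (H2), only finitely many fibers of $\pi$ above $k$-rational points
meet $B_1$.
Applying (B) to each, we find $\eta \in (0,1]$ such that
any fiber above a $k$-rational point that meets $B_\eta$
contains a torsion point.
Let $Q$ be given by (b) for $\eta/4$,
and choose $x=\gamma+z \in X$ with $\gamma \in \Gamma'$
and $h(z) \le \eta/(4Q^2)$.
By (b) and (H1), we have $qx-\gamma_1 \in B_\eta$
for some $\gamma_1 \in \Gamma$ and some $q$ with $1 \le q \le Q$.
The point $\pi(x)$ is $k$-rational because $X$ is defined over $k$,
so $\pi(qx-\gamma_1)$ is $k$-rational too.
Hence $qx-\gamma_1+g$ is torsion for some $g \in G$.
Since $G$ is divisible, $g=qg'$ with $g' \in G$,
and then $x+g' \in X \cap \Gamma'$.
\end{proof}

\begin{rem}
The conjecture in~\cite{poonen1} is phrased without canonical heights.
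There a sequence $z_i$ is small if the least $j \ge 1$
for which a Weil height of $2^j z_i$ exceeds a fixed large constant
tends to infinity with $i$.
Since $2^j h(z) \le h(2^j z) \le 4^j h(z)$,
this amounts to $h(z_i) \rightarrow 0$,
so Theorem~\ref{division} gives the conjecture as stated there.
\end{rem}

\section*{Acknowledgements}

Besides the debt to~\cite{poonen2} described in the first section,
the following ideas are borrowed.
The smallness of differences of conjugates is the starting point
of both~\cite{poonen2} and~\cite{zhangdivision},
and the use of Dirichlet's theorem in the last proof follows~\cite{poonen2}.
Difference maps on high powers of a variety are used in~\cite{zhangbogomolov}.
The statement of the lemma is a weak form of the uniform Bogomolov theorems,
which go back to Bombieri and Zannier~\cite{bz1},~\cite{bz2},
as does the idea of gaining uniformity by passing to a power of the group.
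See~\cite{ggk} for a far stronger result on abelian varieties,
and~\cite[\S5]{remond} for a related use of (B) on points of bounded height.

\begin{thebibliography}{99}

\bibitem{bz1}
E.~Bombieri and U.~Zannier,
Algebraic points on subvarieties of $\G_m^n$,
{\em Internat.\ Math.\ Res.\ Notices} (1995), no.~7, 333--347.

\bibitem{bz2}
E.~Bombieri and U.~Zannier,
Heights of algebraic points on subvarieties of abelian varieties,
{\em Ann.\ Scuola Norm.\ Sup.\ Pisa Cl.\ Sci.} (4) {\bf 23} (1996), 779--792.

\bibitem{chambertloir}
A.~Chambert-Loir,
Points de petite hauteur sur les vari\'et\'es semi-ab\'eliennes,
{\em Ann.\ Sci.\ \'Ecole Norm.\ Sup.} (4) {\bf 33} (2000), 789--821.

\bibitem{davidphilippon}
S.~David and P.~Philippon,
Sous-vari\'et\'es de torsion des vari\'et\'es semi-ab\'eliennes,
{\em C.~R.\ Acad.\ Sci.\ Paris S\'er.~I Math.} {\bf 331} (2000), 587--592.

\bibitem{faltings}
G.~Faltings,
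The general case of S.~Lang's conjecture,
in {\em Barsotti Symposium in Algebraic Geometry},
Academic Press, 1994, 175--182.

\bibitem{ggk}
Z.~Gao, T.~Ge, and L.~K\"uhne,
The uniform Mordell-Lang conjecture,
arXiv:2105.15085.

\bibitem{ge}
T.~Ge,
Uniform Mordell-Lang plus Bogomolov,
arXiv:2202.02497.

\bibitem{kuhne}
L.~K\"uhne,
Points of small height on semiabelian varieties,
{\em J.~Eur.\ Math.\ Soc.} {\bf 24} (2022), 2077--2131.

\bibitem{liu}
L.~Liu,
Mordell--Lang plus geometric Bogomolov,
arXiv:2609.38001.

\bibitem{poonen1}
B.~Poonen,
Mordell-Lang plus Bogomolov,
arXiv:math/9808126.

\bibitem{poonen2}
B.~Poonen,
Mordell-Lang plus Bogomolov II: the division group,
arXiv:math/9808127.

\bibitem{poonen3}
B.~Poonen,
Mordell-Lang plus Bogomolov,
{\em Invent.\ Math.} {\bf 137} (1999), 413--425.

\bibitem{remond}
G.~R\'emond,
Approximation diophantienne sur les vari\'et\'es semi-ab\'eliennes,
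{\em Ann.\ Sci.\ \'Ecole Norm.\ Sup.} (4) {\bf 36} (2003), 191--212.

\bibitem{ullmo}
E.~Ullmo,
Positivit\'e et discr\'etion des points alg\'ebriques des courbes,
{\em Ann.\ of Math.} (2) {\bf 147} (1998), 167--179.

\bibitem{vojta}
P.~Vojta,
Integral points on subvarieties of semiabelian varieties, I,
{\em Invent.\ Math.} {\bf 126} (1996), 133--181.

\bibitem{zhangtori}
S.~Zhang,
Positive line bundles on arithmetic varieties,
{\em J.~Amer.\ Math.\ Soc.} {\bf 8} (1995), 187--221.

\bibitem{zhangbogomolov}
S.~Zhang,
Equidistribution of small points on abelian varieties,
{\em Ann.\ of Math.} (2) {\bf 147} (1998), 159--165.

\bibitem{zhangdivision}
S.~Zhang,
Distribution of almost division points,
{\em Duke Math.~J.} {\bf 103} (2000), 39--46.

\end{thebibliography}

\end{document}
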